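\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Universal eigenvalue inequalities with scalar curvature in place of mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Soufi, Harrell and Ilias proved a Yang-type inequality for Schr\"odinger operators on Euclidean submanifolds, in which the geometry enters through the squared mean curvature $|h|^2$. We prove an intrinsic inequality that contains theirs and requires no immersion. On a ball of radius $r$ it replaces $|h|^2$ by the scalar curvature plus $O(r^2)$, and neither the leading term nor the exponent of the error can be improved. On closed manifolds of nonnegative sectional curvature we determine, up to dimensional factors, the least constant that can replace $|h|^2$.

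The main tool is an extension of the commutator inequality of Harrell and Stubbe to vector fields that are not gradients. It also gives a version for conformal immersions, and proves Cheng's conjecture for hyperbolic domains contained in a ball of radius $\operatorname{arccosh}2$.
\end{abstract}

\section{Introduction}

On a bounded Euclidean domain, the first $k$ Dirichlet eigenvalues control the next one, independently of the domain. This was discovered by Payne, P\'olya and Weinberger \cite{PPW}. The strongest of the classical inequalities of this kind is due to Yang \cite{Y}, and Harrell and Stubbe \cite{HS} derived it from commutator identities. For $H=-\Delta+q$ on an $n$-dimensional manifold $M$, with eigenvalues $\lambda_i$ and normalized eigenfunctions $u_i$, its natural form is
\begin{equation}\label{yang}
\begin{gathered}
n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i+\delta_i),\\
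\delta_i=\int_M\Big(\frac W4-q\Big)u_i^2 .
\end{gathered}
\end{equation}
The ratio $4/n$ is optimal by Weyl's law, so the question is how small $W$ can be. We call a bounded function $W$ \emph{admissible} on $M$ if \eqref{yang} holds for every bounded $q$ and every $k\ge1$.

Extending a result of Harrell for hypersurfaces \cite{H}, El Soufi, Harrell and Ilias \cite[Theorem 2.1]{EHI} showed that $|h|^2$ is admissible whenever $h$ is the mean curvature vector of an isometric immersion of $M$ in some $\R^m$. Chen and Cheng \cite{CC} obtained the corresponding estimate for the Laplacian. By Nash's embedding theorem these results apply to every manifold, and to our knowledge this has remained the only general route to \eqref{yang}. It does not express $W$ in terms of the metric. Moreover, if $A$ is the second fundamental form, the Gauss equation gives
\begin{equation}\label{gauss}
|h|^2=\Scal+|A|^2\ge\Scal+2|K|
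\end{equation}
for every sectional curvature $K$ at the point considered.

We show that the term $|A|^2$ is locally superfluous. Suppose that $M$ lies in a ball of radius $r$ of a manifold with $|\Sec|\le\kappa^2$ and injectivity radius at least $1/\kappa$. Then
$$W=\Scal+C_n\kappa^4r^2$$
is admissible. By \eqref{gauss}, near any point of nonzero curvature this is strictly better than what any isometric immersion provides. Conversely, every continuous admissible function is at least $\Scal$. One might hope that $\Scal$ itself is admissible on small balls. We show that it is not, and that the exponent of $r$ is optimal. With no restriction on the size of $M$, we obtain an admissible constant that depends only on bounds for the Ricci curvature and the injectivity radius.

These results are proved in Section 3. They follow from a general inequality in Section 2, which contains the theorem of \cite{EHI} and is therefore an equality on round spheres for all $k$. The dimensional constants in Section 3 are not explicit. Sections 4 and 5 give explicit inequalities for conformal immersions and for domains of space forms, where we prove a case of a conjecture of Cheng \cite{C}.

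Throughout, $(M,g)$ is either a closed connected Riemannian manifold or a bounded domain in a complete one, of dimension $n\ge2$. Geometric data and auxiliary functions are smooth on a neighborhood of $\overline M$. The potential $q$ is real and bounded, and $H$ has form domain $H^1_0(M)$. Its eigenvalues are $\lambda_1<\lambda_2\le\cdots$, and the $u_i$ are real and orthonormal. Thus
\begin{equation}\label{kin}
4(\lambda_i+\delta_i)=\int_M\big(4|\nabla u_i|^2+Wu_i^2\big).
\end{equation}
Any bounded function above an admissible one is admissible. We take $h=\tr A$, and write $\ii$ for the imaginary unit.

\section{Manifolds carrying a tight frame}

Vector fields $V_1,\dots,V_N$ form a \emph{tight frame} if $\sum_\alpha(V_\alpha\cdot\xi)^2=|\xi|^2$ for every tangent vector $\xi$. A tight frame of gradients is the same thing as an isometric immersion in $\R^N$. The following theorem allows more general fields.

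\begin{theorem}\label{main}
Let $G_\alpha$ be real functions and $p_\alpha$ complex functions on $M$ such that the fields
$$V_\alpha=\nabla G_\alpha+2\im(\bar p_\alpha\nabla p_\alpha),\qquad \alpha=1,\dots,N,$$
form a tight frame. Put
\begin{equation}\label{W}
W=\Scal+\sum_\alpha\Big(\tr(\nabla V_\alpha\circ\nabla V_\alpha)+4|\nabla p_\alpha|^4\Big)
\end{equation}
and $\delta_i=\int_M(W/4-q)u_i^2$. Then, for every bounded $q$ and every $k\ge1$,
\begin{enumerate}
\item[(I)] $\displaystyle n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i+\delta_i)$,
\item[(II)] $D_k\ge0$ and $m_k-\sqrt{D_k}\le\lambda_{k+1}\le m_k+\sqrt{D_k}$,
\end{enumerate}
where
$$m_k=\frac1{nk}\sum_{i=1}^k\big((n+2)\lambda_i+2\delta_i\big),\qquad
D_k=m_k^2-\frac1{nk}\sum_{i=1}^k\lambda_i\big((n+4)\lambda_i+4\delta_i\big).$$
\end{theorem}

If all $p_\alpha$ vanish, then $W=\Scal+|A|^2=|h|^2$, and we recover \cite[Theorem 2.1]{EHI}. The proof rests on the next lemma. Its case $p=0$ is the known commutator inequality \cite{HS,AH} used in \cite{EHI}.

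\begin{lemma}\label{key}
Let $G$ be a real function, $p$ a complex function, and $V=\nabla G+2\im(\bar p\nabla p)$. With $\gamma_i=\lambda_{k+1}-\lambda_i$,
$$\sum_{i=1}^k\gamma_i^2\int_M|V|^2u_i^2\le\sum_{i=1}^k\gamma_i\int_M\Big((2V\cdot\nabla u_i+u_i\dv V)^2+4|\nabla p|^4u_i^2\Big).$$
\end{lemma}

\begin{proof}
Let $\Gamma(x,y)=\sum_{i\le k}\gamma_iu_i(x)u_i(y)$. On $H^1_0(M)$ consider the Hermitian form
$$B(f_1,f_2)=\int\big(\nabla f_1\cdot\nabla\bar f_2+(q-\lambda_{k+1})f_1\bar f_2\big)+\iint\Gamma(y,z)f_1(y)\bar f_2(z).$$
It equals $\sum_{j>k}(\lambda_j-\lambda_{k+1})\langle f_1,u_j\rangle\overline{\langle f_2,u_j\rangle}$. Hence it is nonnegative and has $u_1,\dots,u_k$ in its kernel. For a real $f$ in their span and a smooth complex $F$, expanding $0\le B(Ff,Ff)-B(|F|^2f,f)$ gives
\begin{equation}\label{ims}
\frac12\iint|F(y)-F(z)|^2\,\Gamma(y,z)f(y)f(z)\le\int|\nabla F|^2f^2 .
\end{equation}

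We let both $f$ and $F$ depend on a third point. Define $K=P+\ii S$, where
$$P(x,y)=|p(x)-p(y)|^2,\qquad S(x,y)=G(y)-G(x)+2\im\big(\overline{p(x)}\,p(y)\big).$$
Note that $K(y,x)=\overline{K(x,y)}$. Apply \eqref{ims} with $f=\Gamma(x,\cdot)$ and $F=K(x,\cdot)$, and integrate in $x$. After exchanging $x$ and $y$ on the right, we get
\begin{equation}\label{three}
\frac12\iiint|K(x,y)-K(x,z)|^2\,d\mu\le\iint|\nabla_xK|^2\,\Gamma^2,
\end{equation}
where $d\mu=\Gamma(x,y)\Gamma(y,z)\Gamma(z,x)\,dx\,dy\,dz$. This signed measure is invariant under permutations of the three points.

For three points labelled $1,2,3$ we have
\begin{align*}
&\sum_{\rm cyclic}\Big(\tfrac12|K_{12}-K_{13}|^2-\re\big(K_{12}\overline{K_{13}}\big)\Big)\\
&\qquad=(S_{12}+S_{23}+S_{31})^2-\sum_{\rm cyclic}\big(2P_{12}P_{13}-P_{12}^2\big).
\end{align*}
Let $\mathcal A$ be the signed area of the plane triangle formed by the three values of $p$. Then $S_{12}+S_{23}+S_{31}=4\mathcal A$, while the last sum is $16\mathcal A^2$ by Heron's formula. So the expression vanishes identically, and the left side of \eqref{three} equals
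$$\iiint\re\big(K(x,y)\overline{K(x,z)}\big)\,d\mu=\sum_{i\le k}\gamma_i\|v_i\|^2,$$
where $v_i(x)=\int K(x,y)\Gamma(x,y)u_i(y)\,dy$.

For the right side, put $Z=2(p(y)-p(x))\nabla\bar p(x)$. Then $\nabla_xP=-\re Z$ and $\nabla_xS=\im Z-V$, so
\begin{equation}\label{grad}
|\nabla_xK|^2=4P|\nabla p|^2-2V\cdot\nabla_xS-|V|^2,
\end{equation}
with $V$ and $\nabla p$ evaluated at $x$. Let
$$w_i=2|\nabla p|^2u_i+\ii\,(2V\cdot\nabla u_i+u_i\dv V).$$
Since $\Gamma(\cdot,y)\in H^1_0(M)$, we may integrate by parts to find
\begin{align*}
\sum_{i\le k}\gamma_i\re\langle w_i,v_i\rangle&=\iint\Big(2P|\nabla p|^2\Gamma^2+S\dv_x(\Gamma^2V)\Big)\\
&=\iint\big(2P|\nabla p|^2-V\cdot\nabla_xS\big)\Gamma^2 .
\end{align*}
Together with \eqref{three} and \eqref{grad}, this yields
$$\iint|V(x)|^2\,\Gamma^2\le\sum_{i\le k}\gamma_i\big(2\re\langle w_i,v_i\rangle-\|v_i\|^2\big)\le\sum_{i\le k}\gamma_i\|w_i\|^2 .$$
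This is the assertion, because $\int\Gamma(x,y)^2dy=\sum_{i\le k}\gamma_i^2u_i(x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We sum Lemma~\ref{key} over $\alpha$. Put $Y=\sum_\alpha(\dv V_\alpha)V_\alpha$. Tightness gives $\sum_\alpha|V_\alpha|^2=n$ and, after an integration by parts,
\begin{align*}
&\sum_\alpha\int(2V_\alpha\cdot\nabla u_i+u_i\dv V_\alpha)^2\\
&\qquad=4\int|\nabla u_i|^2+\int\Big(\sum_\alpha(\dv V_\alpha)^2-2\dv Y\Big)u_i^2 .
\end{align*}
The tensor $\sum_\alpha V_\alpha\otimes V_\alpha=g^{-1}$ has zero divergence, so $\sum_\alpha\nabla_{V_\alpha}V_\alpha=-Y$. Summing the classical Bochner--Yano identity
$$\dv\big(\nabla_VV-(\dv V)V\big)=\Ric(V,V)+\tr(\nabla V\circ\nabla V)-(\dv V)^2$$
over the frame therefore gives
$$\sum_\alpha(\dv V_\alpha)^2-2\dv Y=\Scal+\sum_\alpha\tr(\nabla V_\alpha\circ\nabla V_\alpha).$$
(For orthonormal frames, compare \cite{CLZ}.) In view of \eqref{kin}, this proves (I). As in \cite{EHI}, (II) follows by rewriting (I) as $(\lambda_{k+1}-m_k)^2\le D_k$.
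\end{proof}

\begin{remark}
Lemma~\ref{key} also holds for $n=1$. On the unit circle, with $q=G=0$, $p=e^{\ii\theta}/\sqrt2$ and $k=1$, both sides equal $1$. So the coefficient of $|\nabla p|^4$ is optimal.
\end{remark}

\section{Manifolds of bounded geometry}

In this section $c_n$ and $C_n$ denote positive constants that depend only on $n$ and may change from line to line.

\begin{theorem}\label{intrinsic}
Let $\widehat M$ be a complete $n$-manifold with injectivity radius at least $1/\kappa$, where $\kappa>0$. Let $M$ be a bounded domain in $\widehat M$, possibly $\widehat M$ itself if it is closed.
\begin{enumerate}
\item[(a)] If $|\Ric|\le\kappa^2$ on $\widehat M$, then the constant $C_n\kappa^2$ is admissible on $M$.
\item[(b)] If $|\Sec|\le\kappa^2$ on $\widehat M$ and $M$ lies in a ball of radius $r$, then $\Scal+C_n\kappa^4r^2$ is admissible on $M$.
\end{enumerate}
\end{theorem}

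On a small domain of a Euclidean submanifold, (b) replaces $|h|^2$ by $|h|^2-|A|^2+O(r^2)$. Both terms in (b) are optimal, already for $k=1$.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(a)] On any $M$, every continuous admissible $W$ satisfies $W\ge\Scal$.
\item[(b)] Let $\varepsilon>0$ and $C\ge0$. For all sufficiently small $r$, the function $\Scal+Cr^{2+\varepsilon}$ is not admissible on a ball of radius $r$ in the unit sphere $\mathbb S^n$.
\end{enumerate}
\end{theorem}

For closed $M$, let $w(M)$ be the least admissible constant. Taking $q=0$ and $k=1$ shows that $w(M)\ge n\lambda_2(-\Delta)>0$.

\begin{corollary}\label{closed}
Let $M$ be closed with $\Sec\ge-\kappa^2$, where $\kappa\ge0$, and put $\Lambda=\kappa^2+\|\Scal\|_\infty+\inj(M)^{-2}$. Then
$$c_n\Lambda\le w(M)+\kappa^2\le C_n\Lambda .$$
\end{corollary}

To construct frames we use Nash's decomposition of a metric into terms of rank one \cite{N}, in the following quantitative form.

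\begin{lemma}\label{nash}
There is $\varepsilon_n>0$ with the following property. Let $x_1,\dots,x_n$ be smooth functions on a ball $B(o,R)$ whose gradients are orthonormal at $o$. Suppose that $|\nabla^2x_a|\le\theta$ and $0<\theta R\le\varepsilon_n$. Then
$$g=\sum_{j=1}^{n(n+1)/2}b_j^4\,d\psi_j^2\quad\text{on }B(o,R),$$
where each pair $(b,\psi)=(b_j,\psi_j)$ consists of smooth real functions with
\begin{equation}\label{bpsi}
|b|+|\nabla\psi|\le C_n,\qquad|\nabla b|+|\nabla^2\psi|\le C_n\theta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi_j\in\R^n$ such that the $\xi_j\otimes\xi_j$ form a basis of the symmetric matrices. After a linear change we may assume that their sum is the identity. Put $\psi_j=\xi_j\cdot x$, so that $g=\sum d\psi_j^2$ at $o$.

Along a minimizing geodesic from $o$, the form $d\psi_j$ differs from the parallel translate of $d\psi_j(o)$ by at most $C_n\theta R$. If $\varepsilon_n$ is small, the $d\psi_j^2$ are therefore a basis of the symmetric tensors at every point, with dual basis bounded by $C_n$, and $g=\sum a_j\,d\psi_j^2$ with $\frac12\le a_j\le2$. Differentiating this equation covariantly gives $|\nabla a_j|\le C_n\theta$. Take $b_j=a_j^{1/4}$.
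\end{proof}

\begin{proof}[Proof of Theorem~\ref{intrinsic}]
By scaling, assume $\kappa=1$. If $(b,\psi)$ satisfies \eqref{bpsi}, then $V=b^2\nabla\psi$ has the form required in Theorem~\ref{main}, with $G=0$ and $p=(2\theta)^{-1/2}b\,e^{\ii\theta\psi}$. Its contribution to \eqref{W} is at most
\begin{equation}\label{cost}
|\nabla V|^2+\big(\theta^{-1}|\nabla b|^2+\theta b^2|\nabla\psi|^2\big)^2\le C_n\theta^2 .
\end{equation}

(a) We use Anderson's theorem \cite{A}: in a complete manifold with $|\Ric|\le1$ and $\inj\ge1$, every ball $B(o,c_n)$ carries harmonic coordinates with $g_{ab}(o)=\delta_{ab}$, $C_n^{-1}\le(g_{ab})\le C_n$ and $|\partial g_{ab}|\le C_n$. The coordinate functions then have Hessians bounded by $C_n$. So Lemma~\ref{nash} applies, with $\theta=C_n$, on every ball of radius $3R$, for some $R=R(n)<1/3$.

Choose a maximal $R$-separated set $\{o_l\}$ in $\overline M$. By the Bishop--Gromov inequality, no point lies in more than $C_n$ of the balls $B(o_l,2R)$. Normalizing radial cutoffs, we obtain smooth functions $\chi_l$, supported in these balls, with $\sum\chi_l^4=1$ and $|\nabla\chi_l|\le C_n$ on $\overline M$. Let $(b_{lj},\psi_{lj})$ be given by the lemma on $B(o_l,3R)$. The fields $(\chi_lb_{lj})^2\nabla\psi_{lj}$ form a tight frame on $M$, and they and the corresponding functions $p$ extend smoothly by zero. By \eqref{cost} and the bounded overlap, \eqref{W} is at most $\Scal+C_n\le C_n$.

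(b) Since $|\Scal|\le n(n-1)$, part (a) gives the assertion when $r$ exceeds a dimensional constant. So let $r$ be small and $M\subset B(o,r)$. For an orthonormal basis $e_a$ at $o$, take the almost linear functions of Jost and Karcher \cite{JK},
$$x_a=\frac{d(\cdot,\exp_o(-re_a))^2-d(\cdot,\exp_o(re_a))^2}{4r}.$$
Then $\nabla x_a(o)=e_a$. By Hessian comparison, the distance $d$ to any point satisfies $|\nabla^2(d^2/2)-g|\le C_nd^2$ where $d<1$. Hence $|\nabla^2x_a|\le C_nr$ on $B(o,2r)$, and Lemma~\ref{nash} applies there with $\theta=C_nr$. The fields $b_j^2\nabla\psi_j$ form a tight frame, and \eqref{cost} bounds \eqref{W} by $\Scal+C_nr^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We test the case $k=1$ of \eqref{yang},
\begin{equation}\label{k1}
n(\lambda_2-\lambda_1)\le\int_M\big(4|\nabla u_1|^2+Wu_1^2\big),
\end{equation}
on concentrated oscillators. Let $x$ be normal coordinates at an interior point $o$, and $\rho=|x|$. Fix $0<\beta<1/2$ and a smooth function $\Theta=O(\rho^2)$. For large $t$ put
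$$B_t=B(o,t^{-\beta}),\qquad F=\tfrac t2\rho^2+\Theta,\qquad u=c\,e^{-F/2},$$
with $c$ chosen so that $\int_{B_t}u^2=1$. Write $\E f=\int_{B_t}fu^2$. Set $q=t^2$ on $M\setminus B_t$, and
$$q=\frac{\Delta u}u=\frac{t^2\rho^2}4-\frac{nt}2+O(1+t\rho^2)\quad\text{on }B_t .$$
On $B_t$ we then have $H(fu)=uLf$, where $L=-\Delta+\nabla F\cdot\nabla$.

Localization at scale $t^{-\beta}$ costs $O(t^{2\beta})=o(t)$, and $q/t\to\infty$ uniformly outside $\frac12B_t$. The harmonic approximation \cite{S} therefore shows that the numbers $\lambda_j/t$ converge to the eigenvalues of $-\Delta+|x|^2/4-n/2$ on $\R^n$:
\begin{equation}\label{harm}
\lambda_1/t\to0,\qquad\lambda_2/t,\dots,\lambda_{n+1}/t\to1,\qquad\lambda_{n+2}/t\to2 .
\end{equation}
This holds whether $M$ is fixed or $M=B_t$.

Let $\chi$ be a cutoff at scale $t^{-\beta}$, supported in $B_t$ and equal to $1$ on $\frac12B_t$. Outside $\frac12B_t$, the function $u$ and its derivatives are $O(t^{-\infty})$, that is, smaller than any power of $1/t$. So $\|H(\chi u)\|=O(t^{-\infty})$, and \eqref{harm} gives $\lambda_1=O(t^{-\infty})$ and $\|u_1-\chi u\|_{H^1}=O(t^{-\infty})$ for the positive $u_1$. Thus \eqref{k1} becomes
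\begin{equation}\label{test}
n\lambda_2\le\E|\nabla F|^2+\E W+O(t^{-\infty}).
\end{equation}
To locate $\lambda_2$ we use the $n$-dimensional space $\mathcal E$ spanned by the functions $\chi x_au$, and the orthogonal projection $\Pi$ onto the span of $u_2,\dots,u_{n+1}$.

(a) Let $J\,dx$ be the volume element. With curvatures evaluated at $o$,
$$\log J=-\tfrac16\Ric(x,x)+O(\rho^3),\qquad g^{ab}=\delta_{ab}+\tfrac13R_{acbd}x_cx_d+O(\rho^3).$$
Choose $\Theta=\log J-\frac16\Ric(x,x)$. Then $u^2J$ is proportional to $e^{-Tx\cdot x/2}$, where $T=tI-\frac13\Ric$. Hence
$$Lx_a=g^{ab}(Tx)_b-\partial_bg^{ab}=tx_a+O(\rho+t\rho^3).$$
Moreover, $\E g^{ab}$ and $t\,\E(x_ax_b)$ both equal $\delta_{ab}+\Ric_{ab}/(3t)+O(t^{-3/2})$. For $\phi\in\mathcal E$ of norm one it follows that
$$\|(H-t)\phi\|=O(1),\qquad\langle(H-t)\phi,\phi\rangle=O(t^{-1/2}).$$
By \eqref{harm}, $\|\phi-\Pi\phi\|=O(1/t)$. So $\Pi\mathcal E$ is the whole range of $\Pi$, and $\langle(H-t)\Pi\phi,\Pi\phi\rangle=O(t^{-1/2})$. Therefore $\lambda_2=t+o(1)$. On the other hand,
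$$\E|\nabla F|^2=t^2\,\E\rho^2-\tfrac43t\,\E\Ric(x,x)+o(1)=nt-\Scal(o)+o(1).$$
Letting $t\to\infty$ in \eqref{test} gives $W(o)\ge\Scal(o)$.

(b) On $\mathbb S^n$ take $M=B_t$ and
$$\Theta=(n-1)(\rho\cot\rho-1)=-(n-1)\Big(\frac{\rho^2}3+\frac{\rho^4}{45}\Big)+O(\rho^6).$$
In polar coordinates one finds $\Delta(\rho^2/2)=n+\Theta$ and $\Delta x_a=\nabla\Theta\cdot\nabla x_a$. So $Lx_a=tx_a$ exactly, and the argument in (a) gives $\lambda_2=t+O(t^{-\infty})$. Up to errors $O(t^{-\infty})$, integration by parts gives
$$\E|\nabla F|^2=\E\Delta F=nt+\E(t\Theta+\Delta\Theta),\qquad t\,\E\rho^2=n+\E(\Theta-\rho\Theta').$$
We have
\begin{gather*}
t\,\E\rho^2=n+\frac{n(n-1)}{3t}+O(t^{-2}),\qquad t\,\E\rho^4=\frac{n(n+2)}t+O(t^{-2}),\\
\Delta\Theta=-(n-1)\Big(\frac{2n}3-\frac{2(n-1)}9\rho^2+\frac{4(n+2)}{45}\rho^2\Big)+O(\rho^4).
\end{gather*}
Substitution yields
$$\E|\nabla F|^2=nt-n(n-1)\Big(1+\frac1{3t}\Big)+O(t^{-2}).$$
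By \eqref{test}, an admissible constant on the ball of radius $r=t^{-\beta}$ is at least $n(n-1)(1+\frac13r^{1/\beta})+O(r^{2/\beta})$. It remains to choose $2<1/\beta<2+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
A lower bound on $\Sec$ and an upper bound on $\Scal$ together bound $|\Sec|$. So $|\Sec|\le C_n\Lambda$, and the upper estimate follows from Theorem~\ref{intrinsic}(a).

For the lower estimate, scale so that $w(M)+\kappa^2=1$. Theorem~\ref{sharp}(a) gives $\Scal\le1$, and hence $|\Sec|\le C_n$. Under this curvature bound, a theorem of Cheeger, Gromov and Taylor \cite{CGT} bounds the injectivity radius at $o$ from below in terms of $n$ and a lower bound for $\vol B(o,1)$. It therefore suffices to prove $\vol B(o,1)\ge c_n$ for every $o$.

Take a smooth open set $\Omega$, possibly all of $M$, with $B(o,\frac12)\subset\Omega\subset B(o,1)$. Apply \eqref{yang} with $W=1$ and $q=j\mathbf 1_{M\setminus\Omega}$, so that $\delta_i\le\frac14$. As $j\to\infty$, the eigenvalues converge to the Dirichlet eigenvalues $\mu_i$ of $\Omega$. Hence the positive numbers $\nu_i=\mu_i+\frac14$ satisfy
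$$n\sum_{i\le k}(\nu_{k+1}-\nu_i)^2\le4\sum_{i\le k}(\nu_{k+1}-\nu_i)\nu_i\qquad\text{for all }k.$$
By the recursion of Cheng and Yang \cite{CY2}, any such nondecreasing sequence obeys $\nu_{k+1}\le(1+4/n)k^{2/n}\nu_1$. Weyl's law then gives $\vol\Omega\ge c_n\nu_1^{-n/2}$. Finally $\nu_1\le C_n$, by volume doubling and a radial test function on $B(o,\frac12)$.
\end{proof}

\section{Conformally immersed submanifolds of $\R^m$}

Lemma~\ref{key} extends the theorem of \cite{EHI} from isometric to conformal immersions, with an explicit constant that does not depend on the codimension.

\begin{theorem}\label{conf}
Let $X:M\to\R^m$ be an immersion with $g=e^{2\varphi}|dX|^2$. Let $|A|$ be the norm of its second fundamental form in the induced metric $|dX|^2$. Then
$$W=\Scal+e^{-2\varphi}|A|^2+3n\|\nabla\varphi\|_\infty^2$$
is admissible, where $\Scal$ and $\nabla$ refer to $g$.
\end{theorem}

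\begin{proof}
Let $\ell=\|\nabla\varphi\|_\infty$. If $\ell=0$, apply Theorem~\ref{main} to the isometric immersion $e^\varphi X$. Otherwise put $y=e^{-\varphi}$ and $\nu=\ell/(2\sqrt n)$. For $s>0$ and $\eta\in\R^m$, apply Lemma~\ref{key} with $G=0$ and
$$p=(2\nu)^{-1/2}e^{-sy/2+\ii\nu s\,\eta\cdot X},\qquad V=se^{-sy}\nabla(\eta\cdot X).$$
We integrate the resulting inequality against $4\,ds/s$ and the standard Gaussian measure in $\eta$, and denote this integration by $[\,\cdot\,]$.

At a fixed point, set $\sigma=sy$ and $Q=y^{-2}|\nabla(\eta\cdot X)|^2$. Then $Q$ has the $\chi^2$ distribution with $n$ degrees of freedom. The probability density $4\sigma e^{-2\sigma}$ has mean $1$ and variance $\frac12$. In particular $[\,|V|^2]=n$.

We have $\Delta X=y^2h+(n-2)\,dX(\nabla\varphi)$, where $h=\tr A$ is normal, and $|dX(\xi)|=y|\xi|$. Hence
\begin{align*}
&\big[(2V\cdot\nabla u+u\dv V)^2\big]\\
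&\qquad=y^2|h|^2u^2+\int_0^\infty|2\nabla u+(n-2+\sigma)u\nabla\varphi|^2\,4\sigma e^{-2\sigma}d\sigma\\
&\qquad=y^2|h|^2u^2+|2\nabla u+(n-1)u\nabla\varphi|^2+\tfrac12|\nabla\varphi|^2u^2 .
\end{align*}
Next,
$$2|\nabla p|^2=\sigma^2e^{-\sigma}\Big(\frac{|\nabla\varphi|^2}{4\nu}+\nu Q\Big)\le\sigma^2e^{-\sigma}\nu\,(n+Q).$$
The mean of $(n+Q)^2$ is $4n^2+2n$, and $\int_0^\infty4\sigma^3e^{-2\sigma}d\sigma=\frac32$. So $[4|\nabla p|^4]\le\frac32(n+\frac12)\ell^2$. After an integration by parts on $M$, we find that
$$y^2|h|^2-2(n-1)\Delta\varphi+\big((n-1)^2+\tfrac12\big)|\nabla\varphi|^2+\tfrac32\big(n+\tfrac12\big)\ell^2$$
is admissible. Since
$$\Scal=y^2(|h|^2-|A|^2)-2(n-1)\Delta\varphi+(n-1)(n-2)|\nabla\varphi|^2,$$
this function is at most $\Scal+y^2|A|^2+(\frac52n+\frac14)\ell^2$, which is at most $W$.
\end{proof}

\begin{remark}
For a metric $g=e^{2\varphi}g_0$ on the unit sphere, Theorem~\ref{conf} gives $W=\Scal+ne^{-2\varphi}+3n\|\nabla\varphi\|_\infty^2$. If $\varphi$ is small in $C^1$, then $W-\Scal$ is close to $n$, however large the curvature is. By \eqref{gauss}, $|h|^2-\Scal$ is large wherever the curvature is large, for every isometric immersion. So the gain over \cite{EHI} is not confined to small domains.
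\end{remark}

\section{Applications to spherical and hyperbolic domains}

On domains of the unit sphere, the known admissible constant is $n^2$ \cite{CY1,EHI}. For the Laplacian on bounded domains of the hyperbolic space $\mathbb H^n$ of curvature $-1$, Cheng \cite{C} conjectured that
\begin{equation}\label{cheng}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\Big(\lambda_i-\frac{(n-1)^2}4\Big).
\end{equation}
Cheng and Yang \cite{CY3} proved this with $4$ in place of $4/n$. Luo \cite{L}, improving on \cite{LZ}, obtained $4(1+\varepsilon)/n$ for domains lying, depending on $\varepsilon$, in a thin slab between horospheres or a thin neighborhood of a geodesic. A negative admissible constant, as \eqref{cheng} suggests, cannot be of the form $|h|^2$.

\begin{theorem}\label{forms}
Let $M$ be a domain contained in a ball of radius $r$.
\begin{enumerate}
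\item[(a)] In $\mathbb S^n$, if $r\le\pi/2$, the constant $n(n-1)+(2n-1)\tan^2(r/2)$ is admissible. It is less than $n^2$ when $\cos r\ge1/3$.
\item[(b)] In $\mathbb H^n$, if $\cosh r\le2$, the constant $-(n-1)^2$ is admissible. In particular, \eqref{cheng} holds on $M$ for every $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau=\pm1$ be the curvature. Use coordinates centered at the center of the ball, with $g=a^2|dx|^2$, $a=2/(1+\tau v)$ and $v=|x|^2$. The fields $V_\alpha=a\nabla x_\alpha$ are orthonormal. For any $s>0$ they have the form required in Theorem~\ref{main}, with
$$G_\alpha=\tfrac12ax_\alpha,\qquad p_\alpha=\tfrac12\big(s^{1/2}a+\ii s^{-1/2}x_\alpha\big).$$
With $\varphi=\log a$ we have $|\nabla\varphi|^2=v$ and
$$\nabla_\xi V_\alpha=(V_\alpha\cdot\nabla\varphi)\,\xi-(V_\alpha\cdot\xi)\,\nabla\varphi .$$
Hence $\sum_\alpha\tr(\nabla V_\alpha\circ\nabla V_\alpha)=(n-1)v$, and \eqref{W} reads $W=\tau n(n-1)+f(v)$, where
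$$f(v)=(n-1)v+\frac n4\Big(sa^2v+\frac1{sa^2}\Big)^2 .$$
Suppose that $v\le v_0$ on $M$, and take $s=a(v_0)^{-2}v_0^{-1/2}$. Then $f(v_0)=(2n-1)v_0$.

(a) Here $v_0=\tan^2(r/2)\le1$. Both $a^2v$ and $a^{-2}$ increase on $[0,1]$, so $f\le f(v_0)$.

(b) Here we may take $v_0=1/3$, so that $s=\sqrt3/9$. The function $f$ is convex on $[0,1/3]$, with $f(0)=27n/64$ and $f(1/3)=(2n-1)/3$. For $n\ge2$ both values are at most $n-1$. Therefore $W\le-n(n-1)+(n-1)=-(n-1)^2$.
\end{proof}

\begin{remark}
We do not prove \eqref{cheng} for arbitrary bounded domains, and we do not claim that the radii in Theorem~\ref{forms} are optimal.
\end{remark}

\end{document}
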